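\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\N{\mathbb{N}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\title{Line sections of Fatou--Bieberbach domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosay and Rudin asked in 1988 whether a Fatou--Bieberbach domain can intersect a complex line in a circular disc. We show that the answer is affirmative in $\C^n$ for every $n\ge 3$, and in the projective plane. Indeed, for $n\ge 3$ a proper open subset of a line is the section of a Runge Fatou--Bieberbach domain in $\C^n$ if and only if its components are simply connected. In $\C^2$ we realize every simply connected domain that contains a half-strip, and hence every simply connected plane domain up to a M\"obius transformation. The case of a bounded disc in the affine plane $\C^2$ remains open. The main tool is a lemma which moves the whole complement of such a domain in the line out of a given ball, by an automorphism of $\C^2$ close to the identity on a given polynomially convex set.
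\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

A {\em Fatou--Bieberbach domain} is a proper subdomain of $\C^n$ which is biholomorphic to $\C^n$. In the list of questions closing their paper \cite{RosayRudin1988}, Rosay and Rudin asked whether the intersection of such a domain with a complex line can be
\begin{itemize}
\item nonempty and connected, or have finitely many components;
\item a circular disc.
\end{itemize}
The first question was answered by Globevnik \cite{Globevnik1998}. Building on work of Stens\o nes \cite{Stensones1997}, he found Fatou--Bieberbach domains in $\C^2$ whose intersection with a line is an arbitrarily small perturbation of the disc. Wold \cite{Wold2005} obtained connected proper sections on countably many lines at once, and Buzzard and Forn\ae ss \cite{BuzzardFornaess1996} found domains containing any finite set of lines. See \cite[Section 4]{ForstnericKutzschebauch2022} for a survey. When the sections in these constructions are proper subsets of the line, they emerge from a limit process and their exact shape is not under control. We are concerned with the second question and, more generally, with prescribing the section exactly.

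Our results in dimension two rest on the following lemma, proved in Section \ref{sec:mainlemma}. We write $(z,w)$ for the coordinates on $\C^2$ and $\pi(z,w)=z$. A {\em half-strip} is the image of $\{\Re z\le 0,\ |\Im z|\le 1\}$ under a complex affine automorphism of $\C$.

\begin{lemma}\label{lem:main}
Let $D\subsetneq\C$ be a simply connected domain containing a half-strip, and set $E=\C\setminus D$. Let $L\subset\C^2$ be a compact polynomially convex set disjoint from $E\times\{0\}$. For any $\epsilon>0$ and $r>0$ there is an automorphism $\Phi\in\Aut(\C^2)$ such that
\begin{enumerate}[\rm (a)]
\item $|\Phi(x)-x|<\epsilon$ for all $x\in L$, and
\smallskip
\item $|\pi\circ\Phi(z,0)|>r$ for all $z\in E$.
\end{enumerate}
\end{lemma}

The lemma is modelled on the main lemma of Alarc\'on and Forstneri\v c \cite[Lemma 1.1]{AlarconForstneric}, which builds on \cite{Wold2006,ForstnericWold2009}. They push the boundary of an embedded bordered Riemann surface out of a large ball, while almost fixing a compact part of it. To do so, they create poles which remove the obstruction to approximation, apply Anders\'en--Lempert theory, and then dispose of the poles, so that the lemma can be iterated formally. We follow this plan and use our lemma in the same way.

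The difference lies in the set being moved. In \cite{AlarconForstneric} it consists of real curves, together with points or small discs clustering on them. This controls the conformal type of the surface, but not what happens on the far side of its boundary. To prescribe a section we must move all of $E$, which may be a half-plane. We therefore put the pole in the vector field rather than in the embedding, and we dispose of it by shifting it to infinity along the half-strip.

Several ingredients are known. The shifting of poles goes back to Runge. Approximation of flows by shears and overshears is due to Anders\'en and Lempert \cite{AndersenLempert1992} and Forstneri\v c and Rosay \cite{ForstnericRosay1993}. A change of affine chart which makes an unbounded set compact was used by Forstneri\v c and Wold in \cite{ForstnericWold2024}. The closest earlier results on moving unbounded sets that we know of concern totally real subspaces \cite{KutzschebauchWold2018,ForstnericWold2015}.

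We call a domain in $\C^n$ {\em Runge} if it contains the polynomial hull of each of its compact subsets. By the maximum principle, every component of the intersection of such a domain with a complex line is simply connected. In Section \ref{sec:plane} we deduce the following result from Lemma \ref{lem:main}.

\begin{theorem}\label{th:plane}
For every simply connected domain $D\subsetneq \C$ containing a half-strip there is a Runge Fatou--Bieberbach domain $\Omega\subset\C^2$ such that
\[
	\Omega\cap(\C\times\{0\})=D\times\{0\}.
\]
Moreover, $\Omega$ can be chosen to contain any given compact polynomially convex set $L$ and any given countable set $B$ which are disjoint from $(\C\setminus D)\times\{0\}$. In particular, $\Omega$ can be chosen dense in $\C^2$.
\end{theorem}

Thus half-planes, sectors and strips are sections of Fatou--Bieberbach domains in $\C^2$. No regularity of the boundary of $D$ is required. The half-strip can always be arranged by a M\"obius transformation, so this hypothesis disappears in the projective plane.

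\begin{corollary}\label{cor:projective}
Let $\Lambda\subset\CP^2$ be a projective line and $D\subset \Lambda$ a domain omitting more than one point. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $D$ is simply connected.
\item There are a line $\Lambda'\ne\Lambda$ and a Runge Fatou--Bieberbach domain $\Omega$ in $\CP^2\setminus\Lambda'\cong\C^2$ such that $\Omega\cap\Lambda=D$.
\end{enumerate}
In particular, some domain in $\CP^2$ biholomorphic to $\C^2$ intersects $\Lambda$ in a circular disc.
\end{corollary}

In higher dimensions no change of chart is needed and the section may be disconnected. The next theorem is proved in Section \ref{sec:higher} by the same induction, with explicit shears replacing Lemma \ref{lem:main}.

\begin{theorem}\label{th:higher}
Let $n\ge 3$ and let $D\subsetneq\C$ be a nonempty open set. There is a Runge Fatou--Bieberbach domain $\Omega\subset\C^n$ with
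\[
	\Omega\cap(\C\times\{0\}^{n-1})=D\times\{0\}^{n-1}
\]
if and only if every component of $D$ is simply connected. In that case $\Omega$ can be chosen to admit a biholomorphism onto $\C^n$ which has Jacobian one and preserves the first coordinate. In particular, for $n\ge 3$ a Fatou--Bieberbach domain in $\C^n$ can intersect a complex line in a circular disc.
\end{theorem}

\begin{remark}[On what remains open]\label{rem:open}
We do not know whether a Fatou--Bieberbach domain in $\C^2$ can intersect a line in a {\em bounded} circular disc, so this case of the question of Rosay and Rudin is not settled here. The line $\Lambda'$ which we use in Corollary \ref{cor:projective} passes through a boundary point of $D$. The obstacle to our method is the maximum principle: if $E$ contains a closed curve surrounding $D$, the values of an automorphism on $E$ cannot be prescribed independently of those on a compact part of $D$.
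\end{remark}

\section{Proof of Lemma \ref{lem:main}}\label{sec:mainlemma}

There are four steps: (1) we slide $E$ along the line by an isotopy which is asymptotic to the identity at infinity; (2) we approximate its velocity field by rational vector fields with a pole inside the half-strip; (3) we remove the pole; and (4) we integrate the resulting entire vector fields by automorphisms, uniformly on $E$.

We begin with two standard facts, whose short proofs we include.

\begin{lemma}\label{lem:extension}
Let $L\subset\C^2$ be a compact polynomially convex set, and let $K\subset \C$ be a compact set such that $L\cap(\C\times\{0\})\subset K\times\{0\}$.
\begin{enumerate}[\rm (i)]
\item If $f_k\in\Oscr(\C)$ tend to zero uniformly on a neighbourhood of $K$, there are $F_k\in\Oscr(\C^2)$ with $F_k(\cdot,0)=f_k$ which tend to zero uniformly on $L$.
\item If $\C\setminus K$ is connected, then $L\cup(K\times\{0\})$ is polynomially convex.
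\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a Stein neighbourhood $U$ of $L$ so small that $f_k\to0$ uniformly on $U_0=\{z:(z,0)\in U\}$. The restriction map $\Oscr(U)\to\Oscr(U_0)$ is surjective by Cartan's theorem. The open mapping theorem then gives $G_k\in\Oscr(U)$ with $G_k(\cdot,0)=f_k$ and $G_k\to 0$. The function $(G_k(z,w)-f_k(z))/w$ is holomorphic on $U$, so by the Oka--Weil theorem it is within $1/k$ of a polynomial $P_k$ on $L$. Take $F_k=f_k(z)+wP_k$.

(ii) Let $q=(z_0,w_0)\notin L\cup(K\times\{0\})$. If $w_0\ne0$, choose a polynomial $P$ with $P(q)=1$ and $|P|<1$ on $L$; then $wP^k$ separates $q$ from the union for large $k$. If $w_0=0$, choose a polynomial $p$ with $p(z_0)=1$ and $|p|<1$ on $K$, and apply (i) to $f_k=p^k$. The functions $F_k$ equal $1$ at $q$ and tend to zero on the union.
\end{proof}

Let $D$, $E$, $L$, $\epsilon$ and $r$ be as in Lemma \ref{lem:main}. Since $D$ is simply connected, there is a closed Jordan disc $K\subset D$ with $L\cap(\C\times\{0\})\subset K\times\{0\}$. By Lemma \ref{lem:extension} (ii) we may enlarge $L$ and assume that
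\begin{equation}\label{eq:trace}
	L\cap(\C\times\{0\})=K\times\{0\}.
\end{equation}
As $r$ is arbitrary, we are free to rotate and translate the $z$-plane. After a rotation, $D$ contains a half-strip
\[
	S=\{z:\Re z\le x_0,\ |\Im z-y_0|\le 2d\},\qquad d>0.
\]
Let $\psi$ be the conformal map of $\CP^1\setminus K$ onto the exterior of a disc centred at $0$, normalized by $\psi(z)=z+c+O(1/z)$ at infinity. After a translation, which only changes $x_0$ and $y_0$, we have $c=0$. Put $\widehat E=E\cup\{\infty\}=\CP^1\setminus D$.

\medskip\noindent
{\em (1) Sliding $E$ along the line.}
Since $|\psi|$ is bounded away from zero, there is a $T>0$ such that
\begin{equation}\label{eq:T}
	|\psi^{-1}(e^T\psi(z))|>r+1\quad\text{for all } z\in E.
\end{equation}
For $t\in[0,T]$ set
\[
	\phi_t(z)=e^{-t}\psi^{-1}(e^t\psi(z)),\qquad K_t=e^{-t}K,\qquad \widehat E_t=\phi_t(\widehat E).
\]
The map $\phi_t$ sends $\CP^1\setminus K$ injectively into $\CP^1\setminus K_t$, and $\phi_0=\Id$. Writing $\psi^{-1}(\zeta)=\zeta+\kappa(1/\zeta)$ with $\kappa$ holomorphic and $\kappa(0)=0$, we get
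\begin{equation}\label{eq:asymptotic}
	\phi_t(z)-z=(\psi(z)-z)+e^{-t}\kappa\big(e^{-t}/\psi(z)\big).
\end{equation}
The right-hand side is smooth on $[0,T]\times(\CP^1\setminus K)$ and vanishes at $z=\infty$. Let $v=\psi/\psi'$, so $v(z)=z+O(1/z)$. Differentiation gives $\partial_t\phi_t=\beta_t\circ\phi_t$, where
\[
	\beta_t(z)=e^{-t}v(e^tz)-z
\]
is a holomorphic function on $\CP^1\setminus K_t$, the point $\infty$ included.

On the closed set $Z=L\cup(E\times\{0\})\subset\C^2$ we define
\[
	G_t(z,w)=\begin{cases}(e^{-t}z,w), & (z,w)\in L,\\ (\phi_t(z),0), & z\in E,\ w=0.\end{cases}
\]
Put $L_t=G_t(L)$ and $Z_t=G_t(Z)$. By \eqref{eq:trace}, the set $L_t$ meets the line $\{w=0\}$ in $K_t\times\{0\}$. Hence
\[
	\widehat Z_t:=Z_t\cup\{(\infty,0)\}=L_t\cup(\widehat E_t\times\{0\})
\]
is a disjoint union of two compact sets in $\CP^1\times\C$. Let $\alpha_t$ be the holomorphic function near $\widehat Z_t$ which equals $-z$ near $L_t$ and $\beta_t(z)$ near $\widehat E_t\times\{0\}$. Then $\alpha_t\partial_z$ is the velocity field of $G_t$. By \eqref{eq:asymptotic}, the derivative $\partial_t^2G_t$ is bounded on $[0,T]\times Z$, and so
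\begin{equation}\label{eq:Taylor}
	G_{t+h}(x)=G_t(x)+h\big(\alpha_t(G_t(x)),0\big)+O(h^2)
\end{equation}
uniformly for $x\in Z$ and $0\le t\le t+h\le T$.

\medskip\noindent
{\em (2) Approximation with a pole.}
Let $\Delta\subset \C$ be a closed disc centred at $0$ which contains $\pi(L)$, and hence every $\pi(L_t)$. By \eqref{eq:asymptotic} we have $|\phi_t(z)-z|<d$ for all $t$ and all $z\in E$ outside a compact set. On the remaining compact part of $E$ the maps $\phi_t$ are uniformly bounded. Since $E\cap S=\varnothing$, for sufficiently negative $x_1$ the half-strip $\{\Re z\le x_1,\ |\Im z-y_0|\le d\}$ is disjoint from $\Delta$ and from every $\pi(Z_t)$. Set
\[
	b=x_1-d+\mathrm{i}y_0,\qquad \Gamma=\{b-s:s\ge0\}.
\]
Then $b\notin\Delta$ and
\begin{equation}\label{eq:ray}
	\dist(\pi(Z_t),\Gamma)\ge d\quad\text{for all } t\in[0,T].
\end{equation}
Consider $M=(\CP^1\setminus\{b\})\times\C$. This is a copy of $\C^2$ with the coordinates $u=1/(z-b)$ and $w$, and it contains the compact sets $\widehat Z_t$.

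We claim that $\widehat Z_t$ is $\Oscr(M)$-convex. The set $\Delta$ is also a round disc in the $u$-plane, so the $\Oscr(M)$-hull of $L_t$ lies in $\Delta\times\C$. On $\Delta$ the function $z=b+1/u$ is a uniform limit of polynomials in $u$. Since $L_t$ is polynomially convex in the coordinates $(z,w)$, it is therefore $\Oscr(M)$-convex. Next, neither $K$ nor $\widehat E$ separates the sphere. By Alexander duality this property of compact subsets of the sphere is preserved by homeomorphisms and by finite disjoint unions. Thus $K_t\cup \widehat E_t$ has connected complement in the $u$-plane. The claim follows from Lemma \ref{lem:extension} (ii), applied in the coordinates $(u,w)$.

Fix $t_0\in[0,T]$. By the claim, $\widehat Z_{t_0}$ has a compact $\Oscr(M)$-convex neighbourhood $Q=Q'\cup Q''$, where $Q'\subset\C^2$ and $Q''\subset(\CP^1\setminus K_{t_0})\times\C$ are disjoint compact neighbourhoods of $L_{t_0}$ and $\widehat E_{t_0}\times\{0\}$, respectively. These properties persist for all $t$ in a compact neighbourhood $I\subset[0,T]$ of $t_0$. For $t\in I$ the function $\alpha_t$ is holomorphic near $Q$, and it depends continuously on $t$ in the supremum norm on $Q$. We choose finitely many pairs $(I,Q)$ such that the sets $I$ cover $[0,T]$, and we assign to each $t$ one such pair with $t\in I$.

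Euclidean balls of small radius in $\C^2$ have uniformly small diameter in $\CP^1\times\C$. Hence there is a $\rho\in(0,d/4)$ such that, for all $t$ and all $y\in Z_t$, the closed Euclidean ball of radius $2\rho$ about $y$ lies in the set $Q$ assigned to $t$. The functions $\alpha_t$ are uniformly bounded on these balls. Cauchy's estimates give a constant $C$ such that
\begin{equation}\label{eq:Lipschitz}
	|\alpha_t(x)-\alpha_t(y)|\le C|x-y|\quad\text{if } y\in Z_t,\ |x-y|\le\rho.
\end{equation}
By \eqref{eq:ray}, for a suitable $R>0$ all points $x$ occurring here lie in
\[
	W=\{(z,w)\in\C^2:\dist(z,\Gamma)\ge d/2,\ |w|\le R\}.
\]
The numbers $T$, $\rho$, $C$ and $R$ are now fixed. Choose $\eta>0$ so small that
\begin{equation}\label{eq:eta}
	2\eta Te^{CT}<\min\{\rho,\ e^{-T}\epsilon,\ e^{-T}\}.
\end{equation}
By the Oka--Weil theorem in $M$ and the continuity in $t$, there is a {\em finite} collection of polynomials in $(u,w)$ such that every $\alpha_t$ is within $\eta/2$ of one of them on the set $Q$ assigned to $t$. Each of these polynomials is a finite sum $\sum_k g_k(z)w^k$, where the $g_k$ are polynomials in $1/(z-b)$.

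\medskip\noindent
{\em (3) Removing the pole.}
Let $g$ be a polynomial in $1/(z-b)$ and let $\delta>0$. We shall find an entire function $f$ such that
\begin{equation}\label{eq:shift}
	|f(z)-g(z)|\le\delta\quad\text{whenever } \dist(z,\Gamma)\ge d/4.
\end{equation}
Put $b_j=b-jd/8\in\Gamma$ and $g^{(0)}=g$. Suppose that $g^{(j)}$ is a polynomial in $1/(z-b_j)$. It is holomorphic on $\{|z-b_{j+1}|>d/8\}\cup\{\infty\}$. A partial sum $g^{(j+1)}$ of its Laurent series about $b_{j+1}$ therefore satisfies
\[
	|g^{(j+1)}-g^{(j)}|\le 2^{-j-1}\delta\quad\text{on } \{|z-b_{j+1}|\ge d/4\}.
\]
Each of these sets contains $\{\dist(z,\Gamma)\ge d/4\}$, and any compact subset of $\C$ lies in all but finitely many of them. Hence $f=\lim_j g^{(j)}$ is entire and satisfies \eqref{eq:shift}. In particular, $f$ is bounded on $\{\dist(z,\Gamma)\ge d/4\}$, because $g$ is.

We apply this, with small $\delta$, to the finitely many coefficients $g_k$ from step (2). Since $w$ is bounded on $W$, we obtain a finite set $\Pscr\subset\Oscr(\C^2)$ with the following properties.
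\begin{enumerate}[\rm (A)]
\item Every $P\in\Pscr$ is a finite sum $\sum_k f_k(z)w^k$, where the $f_k$ are entire functions bounded on $\{\dist(z,\Gamma)\ge d/4\}$.
\smallskip
\item For every $t\in[0,T]$ there is a $P_t\in\Pscr$ such that $|P_t(x)-\alpha_t(x)|\le\eta$ whenever $|x-y|\le\rho$ for some $y\in Z_t$.
\end{enumerate}

\medskip\noindent
{\em (4) Integration by automorphisms.}
For $f\in\Oscr(\C)$ and $k\ge0$, the vector fields $f(z)\partial_w$, $f(z)w\partial_w$ and $w^k\partial_z$ are complete on $\C^2$, with the flows
\[
	(z,w+sf(z)),\qquad (z,e^{sf(z)}w),\qquad (z+sw^k,w).
\]
We have
\begin{align*}
	[f\partial_w,\,w^{k+1}\partial_z]&=(k+1)fw^k\partial_z-f'w^{k+1}\partial_w,\\
	[w^k\partial_z,\,fw\partial_w]&=-kfw^k\partial_z+f'w^{k+1}\partial_w.
\end{align*}
Adding these gives a case of a well-known identity (see \cite{KalimanKutzschebauch2008}):
\begin{equation}\label{eq:bracket}
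	fw^k\partial_z=[f\partial_w,\,w^{k+1}\partial_z]+[w^k\partial_z,\,fw\partial_w].
\end{equation}
Let $f$ be one of the coefficients in (A). By Cauchy's estimates, the four complete fields in \eqref{eq:bracket} and their derivatives of any fixed order are bounded on the $d/8$-neighbourhood of $W$. If $X$ and $Y$ are two of these fields, with flows $\theta^X$ and $\theta^Y$, Taylor's formula gives
\[
	\theta^Y_{-s}\circ\theta^X_{-s}\circ\theta^Y_s\circ\theta^X_s(x)=x+s^2[X,Y](x)+O(s^3)
	\quad\text{as } s\to0,
\]
{\em uniformly} for $x$ in the $d/16$-neighbourhood of $W$. Given $P\in\Pscr$, we take $s=\sqrt h$ and compose these commutators over all terms of $P$ and both brackets in \eqref{eq:bracket}. This yields automorphisms $A_{P,h}\in\Aut(\C^2)$ with
\begin{equation}\label{eq:step}
	A_{P,h}(x)=x+h\big(P(x),0\big)+O(h^{3/2})\quad\text{as } h\to0^+,
\end{equation}
uniformly for $x\in W$ and $P$ in the finite set $\Pscr$.

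For a large integer $N$ put $h=T/N$, and define
\[
	\Theta_0=\Id,\qquad \Theta_{j+1}=A_{P_{jh},h}\circ\Theta_j\quad (0\le j<N).
\]
Fix $x\in Z$ and let $\delta_j=|\Theta_j(x)-G_{jh}(x)|$, so $\delta_0=0$. If $\delta_j\le\rho$, then $\Theta_j(x)\in W$. In this case \eqref{eq:Taylor}, \eqref{eq:Lipschitz}, (B) and \eqref{eq:step} imply
\[
	\delta_{j+1}\le(1+Ch)\delta_j+h\eta+C'h^{3/2},
\]
where $C'$ does not depend on $x$, $j$ or $N$. Take $N$ so large that $C'\sqrt h\le\eta$. By induction on $j$ and \eqref{eq:eta},
\[
	\delta_j\le 2\eta jh(1+Ch)^j\le 2\eta Te^{CT}<\rho\qquad (0\le j\le N).
\]
Using \eqref{eq:eta} once more, we get
\begin{equation}\label{eq:final}
	|\Theta_N(x)-G_T(x)|<e^{-T}\min\{\epsilon,1\}\quad\text{for all } x\in Z.
\end{equation}
Let $\lambda(z,w)=(e^Tz,w)$ and $\Phi=\lambda\circ\Theta_N\in\Aut(\C^2)$. The map $\lambda\circ G_T$ is the identity on $L$, and it sends $(z,0)$ to $(\psi^{-1}(e^T\psi(z)),0)$ for $z\in E$. Conditions (a) and (b) now follow from \eqref{eq:final} and \eqref{eq:T}. This proves Lemma \ref{lem:main}.

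\section{Proof of Theorem \ref{th:plane} and Corollary \ref{cor:projective}}\label{sec:plane}

We use the push-out method of Dixon and Esterle \cite{DixonEsterle1986} in the following form; see also \cite[Section 4.4]{Forstneric2017}. Given a norm $\|\cdot\|$ on $\C^n$, let $\mathbf B(r)$ denote the closed ball $\{\|x\|\le r\}$.

\begin{lemma}\label{lem:pushout}
Let $r_1\ge 2$ and $r_{j+1}\ge r_j+1$ for $j\in\N$. Assume that $\Phi_j\in\Aut(\C^n)$ satisfy
\begin{equation}\label{eq:pushout}
	\|\Phi_{j+1}-\Phi_j\|\le2^{-j-1}\quad\text{on } \Phi_j^{-1}(\mathbf B(r_j)),\quad j\in\N.
\end{equation}
Then the domains $U_j=\{x:\|\Phi_j(x)\|<r_j-1\}$ increase, their union $\Omega$ is Runge, and $\Phi_j$ converges locally uniformly on $\Omega$ to a biholomorphism $\Phi:\Omega\to\C^n$.
\end{lemma}

\begin{proof}
Let $x\in U_j$. Induction on $k\ge j$ shows that $\Phi_k(x)\in \mathbf B(r_k)$ and
\[
	\|\Phi_k(x)-\Phi_j(x)\|\le\sum_{i=j}^{k-1}2^{-i-1}<1/2.
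\]
Hence $U_j\subset U_{j+1}$, and $\Phi_k$ converges uniformly on $U_j$. Each $U_j$ is the image of a convex domain under an automorphism, so $\Omega$ is connected and Runge. The map $\Phi\circ\Phi_j^{-1}$ moves each point of the open ball of radius $r_j-1$ by at most $1/2$. By Brouwer's fixed point theorem its image contains $\mathbf B(r_j-2)$. Thus $\Phi$ is surjective, and its Jacobian does not vanish identically. A nondegenerate limit of injective holomorphic maps is injective by Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
We use the Euclidean norm. Let $E=\C\setminus D$, and let $K_1\subset K_2\subset\cdots$ be compact sets with union $D$. We may assume that $B=\{q_1,q_2,\ldots\}$ is infinite. Starting with $\Phi_0=\Id$, $r_0=1$ and $L_0=L$, we shall construct automorphisms $\Phi_j$ of $\C^2$, numbers $r_j$ and compact polynomially convex sets $L_j$ such that for all $j\in\N$:
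\begin{enumerate}[(1$_j$)]
\item $r_j\ge r_{j-1}+1$, and $\|\Phi_j\|<r_j-1$ on $L_{j-1}$.
\smallskip
\item $\|\Phi_j-\Phi_{j-1}\|\le2^{-j}$ on $L_{j-1}$.
\smallskip
\item $\Phi_j^{-1}(\mathbf B(r_j))\cup(K_j\times\{0\})\cup\{q_j\}\subset L_j$.
\smallskip
\item $L_j\cap(E\times\{0\})=\varnothing$.
\end{enumerate}

Suppose this has been done. Conditions (1$_j$)--(3$_j$) allow us to apply Lemma \ref{lem:pushout}, which gives a Runge domain $\Omega=\bigcup_jU_j$ biholomorphic to $\C^2$. By (1$_j$) and (3$_j$) we have $L_{j-1}\subset U_j\subset L_j$, so $\Omega=\bigcup_jL_j$. This set contains $L$, $B$ and $D\times\{0\}$, and by (4$_j$) it misses the nonempty set $E\times\{0\}$. Hence $\Omega$ has the required properties.

It remains to carry out the induction. Condition (4$_0$) holds by assumption. Suppose that $\Phi_{j-1}$, $r_{j-1}$ and $L_{j-1}$ are given and satisfy (4$_{j-1}$). Choose $r_j\ge r_{j-1}+1$ such that $\|\Phi_{j-1}\|<r_j-2$ on $L_{j-1}$. Then choose $r>0$ such that
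\begin{equation}\label{eq:r}
	\Phi_{j-1}^{-1}(\mathbf B(r_j))\subset\{(z,w):|z|\le r\}.
\end{equation}
Lemma \ref{lem:main} provides $\Theta\in\Aut(\C^2)$, arbitrarily close to the identity on $L_{j-1}$, with $|\pi\circ\Theta|>r$ on $E\times\{0\}$. Put $\Phi_j=\Phi_{j-1}\circ\Theta$. If the approximation is close enough, then (2$_j$) holds, and (1$_j$) follows.

By \eqref{eq:r}, the polynomially convex set $L'=\Phi_j^{-1}(\mathbf B(r_j))$ is disjoint from $E\times\{0\}$. Choose a closed Jordan disc $K\subset D$ containing $K_j$ and the compact set $\{z:(z,0)\in L'\}$. Then $L'\cup(K\times\{0\})$ is polynomially convex by Lemma \ref{lem:extension} (ii), and it remains so when a point is added. The set $L_j=L'\cup(K\times\{0\})\cup\{q_j\}$ satisfies (3$_j$) and (4$_j$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
We noted in the introduction that (ii) implies (i). Assume (i), and identify $\Lambda$ with the round sphere. Take the largest open spherical disc in $D$ centred at a given point of $D$. Since $D$ omits more than one point, the boundary of this disc is a circle, and it contains a point $p\notin D$. Let $\Lambda'\neq\Lambda$ be a line through $p$. Choose affine coordinates on $\CP^2\setminus\Lambda'$ in which $\Lambda\setminus\{p\}=\C\times\{0\}$. In these coordinates the disc is a half-plane, so $D$ is a simply connected proper subdomain of $\C$ containing a half-strip. Theorem \ref{th:plane} gives (ii).
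\end{proof}

\section{Proof of Theorem \ref{th:higher}}\label{sec:higher}

Necessity was noted in the introduction. For sufficiency it is enough to treat $n=3$, since we may then take the product with $\C^{n-3}$. We use shears in alternating directions, as in \cite{Stensones1997,Globevnik1998}. Here they depend on the coordinate of the line as a parameter, so the result is a holomorphic family of copies of $\C^2$, as in \cite{ForstnericWold2020}. Lemma \ref{lem:extension} lets us prescribe the effect of each shear on the line exactly.

Let $(z,w_1,w_2)$ be the coordinates on $\C^3$, and let $\|\cdot\|$ be the maximum norm. Put $E=\C\setminus D$, and let $K_0\subset K_1\subset\cdots$ be nonempty compact sets with union $D$. Let $i(j)=1$ for even $j$ and $i(j)=2$ for odd $j$. We shall construct numbers $r_j$ and automorphisms $\Phi_j$ of $\C^3$ which have Jacobian one and preserve $z$. Writing
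\[
	\Phi_j(z,0,0)=(z,\xi_{j,1}(z),\xi_{j,2}(z)),
\]
we require the following for all $j\in\N$:
\begin{enumerate}[(1$_j$)]
\item $r_j\ge r_{j-1}+1$, and $\|\Phi_j(z,0,0)\|<r_j-1$ for $z\in K_{j-1}$.
\smallskip
\item $\|\Phi_j-\Phi_{j-1}\|\le2^{-j}$ on $\Phi_{j-1}^{-1}(\mathbf B(r_{j-1}))$.
\smallskip
\item $|\xi_{j,i(j)}(z)|>r_j$ for all $z\in E$ with $|z|\le r_j$.
\end{enumerate}

Given such a sequence, Lemma \ref{lem:pushout} yields a Runge domain $\Omega=\bigcup_jU_j$ and a biholomorphism $\Omega\to\C^3$ which has Jacobian one and preserves $z$. By (1$_j$), the domain $\Omega$ contains $D\times\{0\}^2$. By (3$_j$) we have $\|\Phi_j(z,0,0)\|>r_j$ for every $z\in E$, so no $U_j$ meets $E\times\{0\}^2$. This proves the theorem.

We begin the induction with $r_0=2$ and $\Phi_0(z,w_1,w_2)=(z,w_1+3,w_2)$, so that (3$_0$) holds. Suppose that $\Phi_j$ and $r_j$ satisfy (3$_j$). By symmetry we may assume that $i(j)=1$. The set
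\[
	L=\{(z,w)\in\C^2:|z|\le r_j,\ |w+\xi_{j,1}(z)|\le r_j\}
\]
is the image of a closed bidisc under a shear, so it is polynomially convex. By (3$_j$) it meets $\C\times\{0\}$ in a compact subset of $D\times\{0\}$. Since the components of $D$ are simply connected, there is a finite union $K\subset D$ of pairwise disjoint closed Jordan discs such that
\[
	K_j\subset K\quad\text{and}\quad L\cap(\C\times\{0\})\subset K\times\{0\}.
\]
Choose $r_{j+1}\ge r_j+1$ such that $\|\Phi_j(z,0,0)\|<r_{j+1}-2$ for $z\in K$.

Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ransford1995} states that if $K\subset\C$ is compact with connected complement and $D$ is a neighbourhood of $K$, then some polynomial $p$ satisfies $|p(z)|>\max_K|p|$ for all $z\in\C\setminus D$. In our case $p$ is nonconstant, so $|p|$ attains its minimum on the closed set $E$. After multiplying $p$ by a constant we have
\[
	\max_K|p|<1<\min_E|p|.
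\]
Lemma \ref{lem:extension} (i) gives entire functions $F_k$ on $\C^2$ with $F_k(z,0)=p(z)^k$ which tend to zero uniformly on $L$. Consider the shears
\[
	\Psi_k(z,w_1,w_2)=\big(z,\ w_1,\ w_2+F_k(z,w_1-\xi_{j,1}(z))\big).
\]
They have Jacobian one, they preserve $z$, and they converge to the identity uniformly on $\mathbf B(r_j)$. Furthermore,
\[
	\Psi_k\circ\Phi_j(z,0,0)=\big(z,\ \xi_{j,1}(z),\ \xi_{j,2}(z)+p(z)^k\big).
\]
As $k\to\infty$, the last component tends to $\xi_{j,2}$ uniformly on $K$, and to infinity uniformly on $\{z\in E:|z|\le r_{j+1}\}$. Hence $\Phi_{j+1}=\Psi_k\circ\Phi_j$ satisfies (1$_{j+1}$)--(3$_{j+1}$) for large $k$. This finishes the induction and the proof of Theorem \ref{th:higher}.

\end{document}
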